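# Ridge amplitudes and single-image statistics of noise correlations in one-dimensional Bose mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the time-of-flight noise correlations of the superfluid phases of a one-dimensional binary Bose mixture, using Luttinger liquid theory with a finite correlation length in the gapped sector. In the paired and counterflow superfluids, the inter-species correlation has one singular ridge at low momenta. Its exponent is $1/K-1$, where $K$ is the Luttinger parameter, rather than the previously proposed $-1/K$. Its amplitude contains no free constant and is set by a fractional derivative of the momentum distribution. For the ordinary superfluid, we reduce the whole noise spectrum to one integral of a hypergeometric function. We show that the summed ridge of a single image measures the pair occupation of that shot for $K>2$, and is dominated by noise for $K<2$. We also obtain $K$ from three measured numbers, without a fit.

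## I. Introduction

The fluctuations of a time-of-flight image carry information that the mean image lacks. Altman, Demler and Lukin proposed them as a probe of many-body order [1], and experiments have used them to detect Mott order and fermion pairs [2].

In one dimension (1D), quasi-order turns the sharp peaks of this signal into power laws. Mathey, Altman and Vishwanath studied these with Luttinger liquid (LL) theory [3,4]. They wrote the noise correlations as triple integrals, extracted exponents in limiting cases, and treated the general case numerically. Later work covers the thermal, weakly interacting Bose gas [5], the counting statistics of a single species [6,7], and the real-space two-particle density matrix of a fermionic LL [8].

Besides the ordinary superfluid (SF), a binary mixture can form a paired superfluid (PSF) or a counterflow superfluid (CFSF) [9,10]. The latter has now been observed [11]. Hu, Mathey, Williams and Clark [12] showed that both produce ridges in the inter-species noise. Related signals have been calculated for small lattices [13] and in three-dimensional pairing theory [14]. Hu *et al.* modeled the gapped sector by sending its Luttinger parameter to zero. They proposed the ridge shapes $|k+k'|^{-1/K_S}$ and $|k-k'|^{-1/K_A}$, with undetermined amplitudes, as a way to measure the remaining Luttinger parameter.

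In this paper we keep the correlation length finite and determine both the exponent and the amplitude. We study

$$\mathcal G_{aa'}(k,k')=\langle n_{a,k}n_{a',k'}\rangle-\bar n(k)\bar n(k'),\tag{1}$$

where $a,a'$ label the species and $\bar n(k)=\langle n_{a,k}\rangle$. Let $Q=k+k'$ and $P=(k-k')/2$. Our main result is that, for a PSF of length $L\to\infty$ with $K=K_S$, and for $Q\to0$,

$$L\mathcal G_{12}\simeq 2\Gamma\!\Big(1-\frac1K\Big)\sin\frac{\pi}{2K}\,\Big[(-\partial_P^2)^{1/4K}\,\bar n(P)\Big]^2\,|Q|^{1/K-1}+B(P),\tag{2}$$

where $B$ is a smooth background. The exponent corrects that of Ref. [12] and agrees with the one known for spin-gapped fermions [3]. The amplitude is, to our knowledge, new. It means that the height and profile of the ridge are fixed by $K$ and the mean image. We also solve the SF case for general Luttinger parameters, and go beyond the average (1) to the statistics of individual images.

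Section II states the model and our assumptions. Section III treats infinite systems. Section IV treats single images, traps and the measurement of $K$, and Sec. V concludes.

## II. Model and quasi-orders

We consider the two-component Bose-Hubbard chain

$$H=-t\sum_{a,j}(b^\dagger_{a,j}b_{a,j+1}+\text{h.c.})+\frac U2\sum_{a,j}n_{a,j}(n_{a,j}-1)+U_{12}\sum_jn_{1,j}n_{2,j},\tag{3}$$

with density $n$ for each species. At small momenta we use the same representation as Ref. [12],

$$b_{1,2}(x)=\sqrt n\,e^{i[\phi_S(x)\pm\phi_A(x)]/\sqrt2}.\tag{4}$$

The symmetric and antisymmetric sectors decouple. The phases commute at equal times, so $\phi_S$ and $\phi_A$ can be treated as independent random fields. A gapless sector is Gaussian [15]. On a ring with short-distance cutoff $r_0$,

$$g(x,y)\equiv\big\langle e^{i[\phi(x)-\phi(y)]/\sqrt2}\big\rangle=\Big[\frac{r_0}{d(x-y)}\Big]^{1/4K},\qquad d(x)^2=r_0^2+\frac{L^2}{\pi^2}\sin^2\frac{\pi x}{L}.\tag{5}$$

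In the SF both sectors are gapless. In the PSF the antisymmetric sector is a massive sine-Gordon model [10], in which $V=e^{i\phi_A/\sqrt2}$ creates a soliton [16]. We assume only two standard properties of this massive ground state.

(a) It is invariant under translations, reflections and constant shifts of $\phi_A$. In particular, $w(x)=\langle V^\dagger(x)V(0)\rangle$ is real and even.

(b) Products of $V$ and $V^\dagger$ on two intervals a distance $x$ apart factorize up to $O(e^{-x/\xi})$, uniformly in $L$.

If $m$ points span a length $\ell$, they split into two groups at least $\ell/(m-1)$ apart. A cumulant vanishes when two groups factorize, so (b) gives

$$|\text{cumulant of $m$ fields }V,V^\dagger|\le C_m\,e^{-\ell/[(m-1)\xi]}.\tag{6}$$

The substitution $b_2\to b_2^\dagger$ exchanges the two sectors. Each PSF result therefore becomes a CFSF result if we replace $K_S$ by $K_A$ and reverse the momenta of species 2.

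Except for Eq. (35), our results are statements about this low-energy theory, which we do not derive from Eq. (3). It omits the shot-noise term $\bar n(k)\delta_{kk'}$ in $\mathcal G_{11}$, the harmonics at wave vector $2\pi n$, and irrelevant operators. It describes the inner structure of a pair, and hence the amplitude in Eq. (2), when $n\xi\gg1$.

Let $G(x)=\langle b_a^\dagger(x)b_a(0)\rangle$ and $\mathcal L_{aa'}=\langle b^\dagger_a(x_1)b_a(x_2)b^\dagger_{a'}(x_3)b_{a'}(x_4)\rangle$. We parametrize the differences $x_{ij}=x_i-x_j$ by

$$x_{12},x_{34}=v\pm u,\qquad x_{13},x_{24}=X\pm u,\qquad x_{14},x_{23}=X\pm v,\tag{7}$$

and abbreviate $G(x_{ij})$ as $G_{ij}$, and likewise for $g$ and $w$. Then

$$L\mathcal G_{aa'}=2\int du\,dv\,dX\,e^{iQv+2iPu}\,[\mathcal L_{aa'}-G_{12}G_{34}].\tag{8}$$

We will need the transform

$$\int dx\,e^{iqx}|x|^{-s}=c(s)|q|^{s-1},\qquad c(s)=2\Gamma(1-s)\sin\frac{\pi s}2,\tag{9}$$

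defined by analytic continuation outside $0<s<1$ [17]. Since $|(\ln d)''|\le3/d^2$, we also have, uniformly in $L$,

$$d(x+y)\,d(x-y)=d(x)^2[1+O(y^2/x^2)]\qquad(2|y|\le|x|\le L/2).\tag{10}$$

Table I summarizes the singularities derived below.

| Phase | $k=-k'$ | $k=k'$ | $k=0$ |
|---|---|---|---|
| SF, $K_S\ne K_A$ | $\lvert k+k'\rvert^{1/K_S-1}$ | $\lvert k-k'\rvert^{1/K_A-1}$ | $-\lvert k\rvert^{\eta-1}$ |
| PSF | $\lvert k+k'\rvert^{1/K_S-1}$ | smooth | smooth |
| CFSF | smooth | $\lvert k-k'\rvert^{1/K_A-1}$ | smooth |

*Table I. Low-momentum singularities of $\mathcal G_{12}$ away from the origin, with $\eta=1/4K_S+1/4K_A$. The line $k'=0$ behaves like $k=0$.*

## III. Luttinger liquid calculation

### A. Paired and counterflow superfluids

Set $K=K_S$ and $s=1/K$. Averaging over the Gaussian field gives

$$\mathcal L_{12}=n^2\,\mathcal S\,\langle V_1^\dagger V_2V_3V_4^\dagger\rangle,\qquad \mathcal S=\frac{g_{12}g_{34}g_{14}g_{23}}{g_{13}g_{24}}.\tag{11}$$

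Here $V_i=V(x_i)$, and $\mathcal S\le1$ because it is the average of a phase. The remaining expectation value equals $w_{12}w_{34}+w_{13}w_{24}+W$, where $W$ is the fourth cumulant. Using $G=ngw$, we obtain the identity $\mathcal L_{12}-G_{12}G_{34}=T_0+T_1+T_2$, with

$$T_0=n^2\mathcal SW,\qquad T_1=G_{12}G_{34}\Big[\frac{g_{14}g_{23}}{g_{13}g_{24}}-1\Big],\qquad T_2=\frac{G_{13}}{g_{13}^2}\frac{G_{24}}{g_{24}^2}\,g_{12}g_{34}g_{14}g_{23}.\tag{12}$$

The first two terms have smooth Fourier transforms. By Eq. (6), $T_0$ decays exponentially in all directions. By Eq. (10), the bracket in $T_1$ is $O((u^2+v^2)/X^2)$ at large $|X|$. Its integral over $X$ therefore grows at most polynomially in $u$ and $v$, while $G_{12}G_{34}$ decays exponentially. Both transforms are even in $Q$, by the relabeling $1\leftrightarrow4$, $2\leftrightarrow3$. They thus contribute a smooth function of $P$ plus $O(Q^2)$.

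To treat $T_2$ we introduce the pair wave function

$$\psi(r)=d(r)^{s/2}G(r),\qquad \Phi(P)=\int dr\,e^{iPr}\psi(r).\tag{13}$$

A similar product of a power law and a soliton propagator appears in the anomalous Green's function of the Luther-Emery liquid [18]. With $r=x_{13}$ and $r'=x_{24}$, the contribution of $T_2$ to Eq. (8) is

$$\int dr\,dr'\,\psi(r)\psi(r')e^{iP(r-r')}J(Q),\qquad J(Q)=\int dv\,e^{iQv}h(v),\tag{14}$$

where

$$h(v)=[d(v+u)d(v-u)d(v+X)d(v-X)]^{-s/4}.\tag{15}$$

Now let $L\to\infty$ and put $\ell=r_0+|r|+|r'|$. Any bound that is polynomial in $\ell$ can be integrated against $\psi(r)\psi(r')$. Since $\partial_v^mh=O(|v|^{-s-m})$ for $|v|>2\ell$, repeated integration by parts shows that Eq. (14) is smooth for $Q\neq0$.

Near $Q=0$ we write $h=|v|^{-s}+e(v)$. The remainder is even. It is $O(\ell^2|v|^{-s-2})$ for $|v|>2\ell$ by Eq. (10), and is bounded by $r_0^{-s}+|v|^{-s}$ everywhere. For $0<s<3$ and $s\ne1$, it follows that

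$$\Big|\int dv\,(\cos Qv-1)e(v)\Big|\le\int dv\,\min(2,Q^2v^2)\,|e(v)|=O\big(|Q|^{\min(2,1+s)}\big),\tag{16}$$

with a constant polynomial in $\ell$. In the convergent difference $J(Q)-J(Q')$, the term $|v|^{-s}$ gives $c(s)(|Q|^{s-1}-|Q'|^{s-1})$, independently of $r$ and $r'$. Integrating over $r$ and $r'$ yields

$$\boxed{\,L\mathcal G_{12}=c(s)\,\Phi(P)^2\,|Q|^{s-1}+B(P)+O\big(|Q|^{\min(2,1+s)}\big).\,}\tag{17}$$

At $s=1$ the same argument gives $-2\Phi(P)^2\ln|Q|$, with error $O(Q^2\ln|Q|)$. The ridge thus diverges for $K\ge1$ and is finite for $1/3<K<1$.

For $r_0\ll\xi$ we may replace $d(r)$ by $|r|$ in Eq. (13). Multiplying $G$ by $|r|^{s/2}$ amounts to applying $(-\partial_P^2)^{s/4}$ to $\bar n$, which gives Eq. (2).

As a check, $c(s)|Q|^{s-1}\to2\pi\delta(Q)$ for $K\to\infty$. We then recover the form $\delta(Q)\Phi(P)^2$ known for true pair condensates [4], with $\Phi=\bar n$, as expected for highly occupied modes.

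The intra-species correlation follows in the same way. Here $T_2$ is replaced by $G_{14}G_{23}\,g_{12}g_{34}/(g_{13}g_{24})$. At large $|u|$, the ratio of the $g$'s is $1+x_{14}x_{32}/(4Ku^2)+O(u^{-4})$. Using $\int du\,(\cos qu-1)/u^2=-\pi|q|$, we find

$$L\mathcal G_{11}\Big(p+\frac q2,p-\frac q2\Big)=2\pi\,\bar n(p)^2\delta(q)+\frac{\pi}{4K}\,\bar n'(p)^2\,|q|+B_{11}(p)+O(q^2).\tag{18}$$

The bunching peak therefore sits in a V-shaped groove, whose slope is also fixed by $K$ and $\bar n$.

### B. Superfluid

In the SF, $G(x)=\rho|x|^{-\eta}$ with $\rho=nr_0^\eta$. Let $\lambda=\eta$ for $\mathcal G_{11}$, and $\lambda=1/4K_S-1/4K_A$ for $\mathcal G_{12}$. We assume $\eta<1$, the range in which $\bar n(k)=\rho\,c(\eta)|k|^{\eta-1}$ diverges at $k=0$. All short-distance singularities are then integrable, and we can send $r_0\to0$ at fixed $\rho$. The integral evaluated numerically in Ref. [12] becomes

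$$L\mathcal G=\rho^2\!\int dx_{12}\,dx_{34}\,\frac{e^{ikx_{12}+ik'x_{34}}}{|x_{12}x_{34}|^{\eta}}\,I,\qquad I=\int dX\,(\mathcal A-1),\qquad \mathcal A=\Big|\frac{X^2-u^2}{X^2-v^2}\Big|^\lambda.\tag{19}$$

Consider $f(z)=[(z^2-u^2)/(z^2-v^2)]^\lambda$, on the branch that is analytic in the upper half plane and tends to $1$ at infinity. Since $f-1=O(z^{-2})$, its integral along the real axis vanishes. On that axis $|f|=\mathcal A$. The phase of $f$ is $\pm\pi\lambda$ on the set $\Omega$ where $|X|$ lies between $|u|$ and $|v|$, and zero elsewhere. Taking the real part gives

$$I=(1-\cos\pi\lambda)\int_\Omega dX\,\mathcal A.\tag{20}$$

The substitution $X^2=v^2-\zeta(v^2-u^2)$ gives $\mathcal A=[(1-\zeta)/\zeta]^\lambda$, and turns Eq. (20) into Euler's integral [19]:

$$I=\pi\lambda\tan\frac{\pi\lambda}2\;\frac{|v^2-u^2|}{|v|}\;{}_2F_1\Big(\tfrac12,1-\lambda;2;1-\frac{u^2}{v^2}\Big).\tag{21}$$

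This is homogeneous of degree one. We put $x_{34}=yx_{12}$ and integrate over $x_{12}$ with Eq. (9). The complete spectrum is

$$L\mathcal G=2\pi\lambda\tan\frac{\pi\lambda}{2}\,\rho^2c(2\eta-2)\int_{-\infty}^{\infty}dy\,\frac{|y|^{1-\eta}}{|1+y|}\,\frac{{}_2F_1\big(\tfrac12,1-\lambda;2;\frac{4y}{(1+y)^2}\big)}{|k+k'y|^{3-2\eta}},\tag{22}$$

with the Hadamard finite part taken at $y=-k/k'$.

Equation (22) is a convolution with a power. It is smooth unless $-k/k'$ reaches one of the singular points $0,\pm1,\infty$ of the other factor. At such a point the leading singularity depends only on the leading nonanalytic term of $I$, which we can transform directly.

The line $k=-k'$ corresponds to $u\to0$. There the connection formula for ${}_2F_1$ [19] gives the nonanalytic term

$$\beta\,|u|^{1+2\lambda}|v|^{-2\lambda},\qquad \beta=\sqrt\pi\,\lambda\tan\frac{\pi\lambda}2\,\frac{\Gamma(-\frac12-\lambda)}{\Gamma(1-\lambda)}.\tag{23}$$

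We multiply by $|v|^{-2\eta}$ and apply Eq. (9) in $u$ and $v$. The duplication and reflection formulas give $2^{-1-2\lambda}\beta\,c(-1-2\lambda)=c(-\lambda)^2$, so

$$L\mathcal G\big|_{\rm sing}\simeq c(\sigma)\big[\rho\,c(-\lambda)|P|^{-1-\lambda}\big]^2|Q|^{\sigma-1},\qquad\sigma=2\eta+2\lambda.\tag{24}$$

Values at which a coefficient has a pole are understood as limits, and a pole of $c(\sigma)$ gives a logarithm. The line $k=k'$ follows from the symmetry $(k',\lambda)\to(-k',-\lambda)$. For $\mathcal G_{11}$ this gives the bunching term $2\pi\bar n(k)^2\delta(k-k')$.

For $\mathcal G_{12}$ we have $\sigma=1/K_S$, and the bracket in Eq. (24) is the transform of $|r|^{1/2K_S}G(r)$. Thus the amplitude law (2) also holds in the SF, where we have derived it by an independent method. A divergent ridge alone therefore does not establish PSF or CFSF order. These phases are distinguished by the absence of the other singular lines, and by a profile $\Phi(P)^2$ that stays finite at $P=0$.

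The line $k=0$ corresponds to $|x_{34}|\ll|x_{12}|$, where $I\simeq2\pi\lambda\tan(\pi\lambda/2)|x_{34}|$. Since $c(\eta-1)/c(\eta)=-(1-\eta)\cot(\pi\eta/2)$,

$$\lim_{k\to0}\frac{L\mathcal G(k,k')}{\bar n(k)\bar n(k')}=-\frac{2\pi(1-\eta)}{|k'|}\,\frac{\lambda\tan(\pi\lambda/2)}{\tan(\pi\eta/2)}.\tag{25}$$

This is the depth of the negative valleys seen in Refs. [4,12].

## IV. Finite systems

We return to the PSF. The Fourier transform of an image is $\hat n_a(R)=\int dx\,b_a^\dagger(x+R)b_a(x)$. Let $\tilde D(R)$ be the connected part of $\langle\hat n_1(R)\hat n_2(R)\rangle/L$. On a ring, it determines the noise summed along the ridge:

$$D(Q)\equiv\sum_k\mathcal G_{12}(k,Q-k)=\int_0^LdR\,e^{iQR}\tilde D(R).\tag{26}$$

The function $\tilde D(R)$ is the integral of $T_0+T_1+T_2$ over $X$, at $u=0$ and $v=R$. The first two terms are exponentially small in $R$. Equations (10) and (15) then give, for $\xi\ll|R|\le L/2$,

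$$\tilde D(R)=\mathcal N\,d(R)^{-s}\,[1+O(R^{-2})],\qquad\mathcal N=\int dr\,\psi(r)^2.\tag{27}$$

### A. Single images of the homogeneous system

Fix an integer $j$ and a momentum window $\Lambda$, and let $Q=2\pi j/L$. From one species-resolved image we form

$$Y=\sum_{|k-Q/2|<\Lambda}y_k,\qquad y_k=[n_{1,k}-\bar n(k)]\,[n_{2,Q-k}-\bar n(Q-k)].\tag{28}$$

We show that

$$Y=|Z|^2\sum_k\Phi(k-Q/2)^2+O(\sqrt L),\qquad Z=\frac{r_0^{-s/2}}{L}\int dx\,e^{-iQx+i\sqrt2\phi_S(x)},\tag{29}$$

where the error is bounded in mean absolute value. By Eq. (4), $|Z|^2$ is proportional to the occupation of mode $Q$ of the pair field $b_1b_2$ in that shot.

Hold $\phi_S$ fixed and denote the average over $\phi_A$ by $\langle\cdot\rangle_A$. The mode amplitudes $z^1_k=b_{1,k}$ and $z^2_k=b^\dagger_{2,Q-k}$ are both linear in $V$. Two bounds hold uniformly in $\phi_S$.

First, $C^{ab}_{kk'}=\langle z_k^{a*}z^b_{k'}\rangle_A$ is the matrix of an operator whose kernel has modulus $n|w(x-y)|$. Its norm is at most $n\int|w|$, so every row and column has a bounded sum of squared moduli. Second, Eq. (6) shows that cumulants of $2p$ amplitudes are $O(L^{1-p})$. Odd cumulants vanish.

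Now expand the covariance of $y_k$ and $y_{k'}$ in cumulants. Each term contains either a cumulant of order at least four, or at least two factors $C$ linking $k$ to $k'$. In both cases the sum over $k'$ is $O(1)$. Hence the variance of $Y$ at fixed $\phi_S$ is $O(L)$.

The mean at fixed $\phi_S$ follows from

$$\langle y_k\rangle_A=|F_k|^2+\epsilon^1_k\epsilon^2_k+O(1/L),\tag{30}$$

where $F_k=C^{21}_{kk}$ and $\epsilon^a_k=C^{aa}_{kk}-\langle|z^a_k|^2\rangle$. The mean square of $\epsilon^a_k$ is a transform of $T_1$ divided by $L$. The last two terms therefore sum to $O(1)$ in the mean. For the first term we write

$$F_k=\int dr\,e^{-iPr}\psi(r)Z_r,\qquad Z_r=\frac{[r_0d(r)]^{-s/4}}{L}\int dx\,e^{-iQx}e^{i[\phi_S(x+r/2)+\phi_S(x-r/2)]/\sqrt2}.\tag{31}$$

Here $Z_0=Z$ and $\langle Z_r^*Z_{r'}\rangle=J(Q)/L$. By Eq. (10), $\int dv\,|h-d^{-s}|$ is bounded by a polynomial in $\ell$, uniformly in $L$. Thus $L\langle|Z_r-Z|^2\rangle$ is polynomially bounded in $r$, and $\langle|F_k-\Phi Z|^2\rangle=O(1/L)$. Since $F_k$ and $Z$ are bounded, summing over the $O(L)$ momenta gives Eq. (29).

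For $K>1$ and $Q=0$, Gaussian averaging gives the limiting moments

$$\Big(\frac L{2\pi}\Big)^{ms}\langle|Z|^{2m}\rangle\to\int_0^{2\pi}\prod_{l=1}^m\frac{d\theta_l\,d\theta_l'}{4\pi^2}\,\Bigg|\frac{\prod_{l<l'}4\sin\frac{\theta_l-\theta_{l'}}2\sin\frac{\theta'_l-\theta'_{l'}}2}{\prod_{l,l'}2\sin\frac{\theta_l-\theta'_{l'}}2}\Bigg|^{s}.\tag{32}$$

These are the moments of the squared interference amplitude of two independent 1D condensates with parameter $K$, whose distribution was found by Gritsev *et al.* [20]. The first term of Eq. (29) is of order $L^{1-1/K}$, so it dominates for $K>2$. In that range, $Y/\langle Y\rangle$ at $Q=0$ converges to their normalized distribution.

The threshold is sharp for this observable. In the cumulant expansion above, a term with a contraction inside $y_k$ or $y_{k'}$ carries a factor $\epsilon$ or $F$. Both vanish in mean square as $L\to\infty$, so these terms sum to $o(L)$ on average. The other terms containing a higher cumulant sum to $O(1)$. What remains is

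$$\sum_{k,k'}|C^{11}_{kk'}C^{22}_{kk'}+C^{12}_{kk'}C^{21}_{kk'}|^2.$$

Keeping only $k=k'$ gives

$$\operatorname{Var}Y\ge\sum_k\bar n(k)^2\,\bar n(Q-k)^2-o(L).\tag{33}$$

The right side is of order $L$, so the ratio of the mean of $Y$ to its standard deviation vanishes for $K<2$. For $1<K<2$, resolving the mean by averaging requires at least of order $L^{2/K-1}$ images.

### B. Trapped systems

The identity (12) does not use translation invariance. It holds in a trap, with the appropriate $g(x,y)$, provided the whole cloud is paired. For hard walls at $0$ and $L$, one replaces $d$ at large separations by [15]

$$d(x,y)=\frac L\pi\,\frac{|\cos(\pi x/L)-\cos(\pi y/L)|}{\sqrt{\sin(\pi x/L)\sin(\pi y/L)}}.$$

For $L\to\infty$ at fixed $R/L$, Eq. (12) gives $\tilde D(R)\simeq(\mathcal N/L)\int dx\,d(x+R/2,x-R/2)^{-s}$. Let $\gamma=\cot(\pi R/2L)$ and substitute $\cot(\pi x/L)=\gamma y$. Then $1/d=(\pi\gamma/2L)\sqrt{1-y^2}$, and

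$$\tilde D(R)\simeq\frac{\mathcal N\gamma}{\pi}\Big(\frac{\pi\gamma}{2L}\Big)^{s}\int_{-1}^1dy\,\frac{(1-y^2)^{s/2}}{1+\gamma^2y^2}.\tag{34}$$

For a smooth trap we have only the local density approximation, $L\tilde D(R)\approx\int dx\,\mathcal N(x)R^{-1/K(x)}$, for $R$ between $\xi$ and the trap scale. Within it, the measured exponent is a weighted average of $1/K(x)$.

Walls also affect the sign of the noise in the SF. For weak repulsion, Ref. [12] found $\mathcal G_{12}(k,-k)<0$ numerically, contrary to its LL result, and suggested the boundary conditions as the cause. First-order perturbation theory for Eq. (3) supplies the mechanism.

Let $|m\rangle$ be real eigenstates of one species, with excitation energies $E_m$. In this basis $n_{-k}$ is the complex conjugate of $n_k$. Only states with both species excited enter the connected correlation. Writing their energy denominator as $\int_0^\infty d\tau\,e^{-(E_m+E_{m'})\tau}$ gives

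$$\mathcal G_{12}(k,-k)=-2U_{12}\sum_j\int_0^\infty d\tau\,\Big|\sum_{m\ne0}e^{-E_m\tau}\langle0|n_k|m\rangle\langle m|n_j|0\rangle\Big|^2+O(U_{12}^2).\tag{35}$$

On a ring, the inner sum is independent of the site $j$. Its sum over $j$ vanishes by number conservation, so the linear term is absent. This agrees with $I=O(\lambda^2)$ in Eq. (21), and with the analogous cancellation for fermions [3]. Walls or a trap allow the linear term, and for repulsion it can only be negative or zero.

### C. Measuring the Luttinger parameters

For $K>1$, fitting the asymptotic ridge to $|Q|^{-1/K_{\rm fit}}$ returns $K_{\rm fit}=K/(K-1)$, which is correct only at $K=2$. Reference [12] reported good agreement for fits of this kind in small trapped clouds. We have not reanalyzed those data, but Eq. (17) shows that such agreement cannot persist in the asymptotic regime.

On a ring no fit is needed. Let $D_j=D(2\pi j/L)$. Equations (26) and (27) give, to leading order,

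$$D_j-D_{j+1}\simeq2\mathcal N\Big(\frac L\pi\Big)^{1-s}\int_0^\pi d\theta\,\sin[(2j+1)\theta]\,\sin^{1-s}\theta.$$

The background cancels because the kernel of this difference is $O(R^2/L^2)$. The error is $O\big(L^{-2}\int_\xi^LdR\,R^{-s}\big)$. Using $\sin3\theta=3\sin\theta-4\sin^3\theta$, the ratio of the $j=1$ and $j=0$ integrals is $3-4(3-s)/(4-s)=s/(4-s)$. Therefore

$$K=\frac{D_0-D_2}{4(D_1-D_2)}+O(L^{-2})\qquad(K>1).\tag{36}$$

The same formula holds with error $O(L^{-2}\ln L)$ at $K=1$, and $O(L^{1/K-3})$ for $1/3<K<1$. Irrelevant operators of the lattice model add their own finite-size corrections.

If single modes are not resolved, the amplitude law offers another method. The bunching term in Eq. (18) gives $\langle\hat n_1(R)\hat n_1(-R)\rangle_c\simeq L\int dr\,G(r)^2$, after subtraction of shot noise. For $r_0\ll\xi\ll R\ll L$,

$$\frac{\langle\hat n_1(R)\hat n_2(R)\rangle_c}{\langle\hat n_1(R)\hat n_1(-R)\rangle_c}\simeq\frac{\int dr\,|r/R|^{1/K}G(r)^2}{\int dr\,G(r)^2}.\tag{37}$$

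Here $G$ is known from the mean image, so $K$ is the only unknown. A common detection efficiency and a common symmetric point-spread function cancel on the left.

In the SF, the momentum distribution gives $\eta$. By Eq. (25), the ratio of the valley depths of $\mathcal G_{12}$ and $\mathcal G_{11}$ is $\lambda\tan(\pi\lambda/2)/[\eta\tan(\pi\eta/2)]$, which gives $|\lambda|$. The more singular ridge of $\mathcal G_{12}$ fixes the sign. Both parameters then follow from $1/K_{S,A}=2(\eta\pm\lambda)$.

## V. Conclusions

Within the low-energy theory of a 1D Bose mixture, we have determined the exponents and amplitudes of the leading low-momentum noise singularities in all three superfluid phases. One relation, Eq. (2), fixes each inter-species ridge in terms of the momentum distribution and a Luttinger parameter. The PSF and CFSF differ from the SF in having only one singular line. Their ridge gives $K$ without an adjustable amplitude, and for $K>2$ it measures the fluctuating pair occupation shot by shot. Corrections to the amplitude for pairs as small as the interparticle distance remain to be calculated.
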